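\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Hodd}{H^{\mathrm{odd}}}
\newcommand{\Halt}{H^{\mathrm{alt}}}
\newcommand{\odd}[1]{[#1\text{\normalfont\ odd}]}
\newcommand{\even}[1]{[#1\text{\normalfont\ even}]}
\newcommand{\calL}{\mathcal{L}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{strategy}{Strategy ``Count''}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal Dual-Pivot Quicksort: The Last Element]{Optimal Dual-Pivot
  Quicksort: A Short Analysis via the Last Element}
\author{Claude}
\date{Autonomous unpublished manuscript}

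\begin{abstract}
  Aum\"uller, Dietzfelbinger, Heuberger, Krenn and Prodinger determined the
  exact expected number of comparisons of the dual-pivot quicksort ``Count''
  and showed that no partitioning strategy does better. We give a short,
  elementary proof of this result.

  The idea is to count only the comparisons that involve the last input
  element. This leads straight to a first-order recurrence, whose solution is
  checked with the product rule for differences.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A dual-pivot quicksort algorithm sorts a list of $n\ge2$ distinct numbers by
picking two of them, $p<q$, as pivots. Through comparisons with the pivots it
classifies every other element as \emph{small} (below $p$), \emph{medium}
(between $p$ and $q$) or \emph{large} (above $q$), and it then sorts the three
classes recursively. Lists of length $0$ or $1$ are left alone. We are
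interested in the expected number of comparisons when the input is in
\emph{random order}, that is, when all $n!$ orders are equally likely.

An element is classified by a single comparison if it is small and meets $p$
first, or if it is large and meets $q$ first. Otherwise it takes two. The cost
therefore depends on how the first pivot is chosen.

Yaroslavskiy's algorithm needs $1.9n\log n+O(n)$ comparisons on
average~\cite{WN}, where $\log$ is the natural logarithm. Aum\"uller and
Dietzfelbinger~\cite{AD} proved that the best possible main term is
$1.8n\log n$ and that the following rule attains it.

\begin{strategy}
  Classify the elements one at a time. Start with the pivot $q$ if more large
  than small elements have been found so far, and with $p$ otherwise.
\end{strategy}

Aum\"uller, Dietzfelbinger, Heuberger, Krenn and Prodinger~\cite{ADHKP} then
showed that ``Count'' is optimal for every $n$ and found its expected cost in
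closed form. They express the cost of one partitioning step through the zeros
and the final height of a random lattice path. The generating function of each
of these two contributions is obtained by integrating twice. Two more
integrations solve the differential equation for the sorting cost, and the
coefficients are extracted at the end.

The most elementary route we know of in the literature is the one that
Neininger and Straub~\cite{NS} take for the number of swaps; they quote the
comparison count from~\cite{ADHKP}, but their method applies to it as well.
They evaluate the step probabilities in a P\'olya urn and add them up to get
the partitioning cost. This is inserted into Wild's general solution of the
dual-pivot recurrence~\cite[Section~4.2.1]{Wild}, a double sum, which is then
evaluated by two inductions. For any number of pivots, the form of the first
two asymptotic terms is given by Holmgren, Ischebeck, Krenn, Lesny and
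Neininger~\cite{HIKLN}.

Both exact methods first determine the partitioning cost and then transfer it
to the sorting cost. The purpose of this note is to show that both stages can
be skipped. We need no lattice paths, generating functions or general solution
of the dual-pivot recurrence, and all calculations can be done by hand.

Several ingredients are borrowed. Adding the elements one by one is the
classical link between quicksort and search trees; see Hibbard~\cite{Hibbard}
and Knuth~\cite[Section~6.2.2]{Knuth}, and Mahmoud~\cite{Mahmoud} for $m$-ary
trees. Removing the sum from a quicksort recurrence by taking differences is
standard~\cite{Sedgewick,Wild}. Lemma~\ref{lem:gaps} restates the urn property
used in~\cite{ADHKP,NS}, and the element-by-element argument for optimality is
that of~\cite{ADHKP}. The simplification lies in Part~\ref{part:cost}. The only
result we use without proof is the asymptotic expansion of the harmonic
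numbers.

\section{Overview and Results}
\label{sec:results}

The bracket $[\mathcal{A}]$ is $1$ if the statement $\mathcal{A}$ holds and $0$
if not. Let $w_0=0$ and $w_n=\odd{n}/n$ for $n\ge1$, and put
\begin{equation*}
  H_n=\sum_{k=1}^n\frac1k,\qquad
  \Hodd_n=\sum_{k=1}^n w_k,\qquad
  \Halt_n=\sum_{k=1}^n\frac{(-1)^k}{k}=H_n-2\Hodd_n.
\end{equation*}
We write $\nabla f_n=f_n-f_{n-1}$. From $\nabla(nf_n)=n\nabla f_n+f_{n-1}$,
induction on $j\ge0$ gives the product rule
\begin{equation}\label{eq:product}
  \nabla^{j+1}(nf_n)=n\nabla^{j+1}f_n+(j+1)\nabla^jf_{n-1}.
\end{equation}
After a preparatory lemma in Section~\ref{sec:gaps}, the proof has two parts.

\subsection*{Part~\ref{part:cost}: The Cost of ``Count''}
We fix a convenient implementation of ``Count'' and show that the second
differences $e_n$ of its expected cost satisfy
\begin{equation*}
  ne_n-(n-6)e_{n-1}=\frac{9+w_{n-2}}{n-1}.
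\end{equation*}
This yields the exact cost (Theorem~\ref{thm:cost}) and its expansion
(Corollary~\ref{cor:asy}), which are Theorem~12.1 and Corollary~12.2
of~\cite{ADHKP}.

\subsection*{Part~\ref{part:optimal}: Optimality}
All implementations of ``Count'' have the same expected cost, and no dual-pivot
quicksort algorithm has a smaller one. This is Theorem~\ref{thm:optimal}, which
contains Theorem~15.2 of~\cite{ADHKP}. In abridged form, the two parts together
give the following.

\begin{theorem*}[\cite{ADHKP}]
  For every $n$, ``Count'' minimizes the expected number of comparisons among
  all dual-pivot quicksort algorithms. As $n\to\infty$, the minimum is
  \begin{equation*}
    \frac95n\log n+\Bigl(\frac95\gamma+\frac15\log2-\frac{89}{25}\Bigr)n
    +\frac{67}{40}\log n+C+O(1/n),
  \end{equation*}
  where $\gamma$ is Euler's constant and
  $C=\frac{67}{40}\gamma+\frac3{40}\log2+\frac{637}{800}$.
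\end{theorem*}

\section{Background: Gaps}
\label{sec:gaps}

Let $(b_1,\dots,b_k)$, $k\ge3$, be in random order, and let $b_1$ and $b_2$ be
the pivots. The elements $b_1,\dots,b_{k-1}$ cut the real line into $k$
\emph{gaps}. Say that $x$ gaps lie below $p$, $y$ between $p$ and $q$, and $z$
above $q$. Thus $b_k$ is preceded by $x-1$ small, $y-1$ medium and $z-1$ large
elements, and $(x,y,z)$ belongs to
\begin{equation*}
  \Omega_k=\{(x,y,z)\in\mathbb{Z}^3\mid x,y,z\ge1,\ x+y+z=k\}.
\end{equation*}

\begin{lemma}\label{lem:gaps}
  The triple $(x,y,z)$ is uniformly distributed on the $\binom{k-1}{2}$ points
  of $\Omega_k$. Given the relative order of $b_1,\dots,b_{k-1}$, the following
  holds.
  \begin{enumerate}
  \item The element $b_k$ is small, medium or large with probability $x/k$,
    $y/k$ or $z/k$, respectively.
  \item Whichever pivot is tried first, classifying $b_k$ takes at least
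    $2-\max(x,z)/k$ comparisons on average. For ``Count'', equality holds.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The ranks of $p$ and $q$ among $b_1,\dots,b_{k-1}$ are $x$ and $x+y$, and all
  pairs of ranks are equally likely. Given the relative order of
  $b_1,\dots,b_{k-1}$, the element $b_k$ falls into each gap with probability
  $1/k$, which proves~(1). So the expected cost is $2-x/k$ when starting with
  $p$ and $2-z/k$ when starting with $q$. ``Count'' starts with $p$ exactly
  when $x\ge z$.
\end{proof}

\part{The Cost of ``Count''}
\label{part:cost}

In this part, ``Count'' is implemented as follows. The first two elements of
the list are the pivots, the others are classified from left to right, and each
class keeps its elements in their original order. Let $c_n$ be the expected
number of comparisons for an input $(a_1,\dots,a_n)$ in random order, so that
$c_0=c_1=0$ and $c_2=1$. We set $d_n=\nabla c_n$ and $e_n=\nabla^2c_n$.

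\section{The Last Element}
\label{sec:last}

\begin{proposition}\label{pro:recurrence}
  For $n\ge3$ we have
  \begin{equation}\label{eq:recurrence}
    ne_n-(n-6)e_{n-1}=\frac{9+w_{n-2}}{n-1}.
  \end{equation}
\end{proposition}

Two sums over $(x,y,z)\in\Omega_n$ will occur in the proof. Only their second
differences are needed.

\begin{lemma}\label{lem:differences}
  Let $T_n=\sum_{\Omega_n}\max(x,z)$, and let $f$ be any sequence. For $n\ge3$,
  \begin{equation*}
    \nabla^2\sum_{\Omega_n}f_x=f_{n-2}
    \qquad\text{and}\qquad
    \nabla^2T_n=\frac{3(n-2)-\odd{n}}{2}.
  \end{equation*}
\end{lemma}

\begin{proof}
  Both sums range over the pairs $x,z\ge1$ with $x+z\le n-1$. Their first
  differences are the sums over the diagonal $x+z=n-1$, namely
  $\sum_{x=1}^{n-2}f_x$ and $\sum_{x=1}^{n-2}\max(x,n-1-x)$. This gives the
  first claim. In passing from $n-1$ to $n$, the latter sum gains a new term
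  equal to $n-2$, and an old term grows by $1$ if $x\le n-2-x$ and is unchanged
  otherwise. Hence $\nabla^2T_n=n-2+\lfloor(n-2)/2\rfloor$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:recurrence}]
  The element $a_n$ comes last in every list that contains it, so it has no
  influence on the comparisons among the other elements. These are exactly the
  comparisons made in sorting $(a_1,\dots,a_{n-1})$. Therefore \emph{$d_n$ is
  the expected number of comparisons involving the last of $n$ elements}, for
  every $n\ge1$.

  Let $n\ge3$, and apply Lemma~\ref{lem:gaps} to $(a_1,\dots,a_n)$. Given
  $(x,y,z)$ and given that $a_n$ is small, the small elements form a list of
  length $x$ in random order that ends with $a_n$. So $a_n$ takes part in $d_x$
  further comparisons on average. The other two classes are alike, and thus
  \begin{equation}\label{eq:last}
    d_n=\frac1{\binom{n-1}{2}}\sum_{\Omega_n}
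    \Bigl(2-\frac{\max(x,z)}{n}+\frac xn d_x+\frac yn d_y+\frac zn d_z\Bigr).
  \end{equation}
  Since $\Omega_n$ is symmetric in $x$, $y$ and $z$, this says that
  \begin{equation*}
    n(n-1)(n-2)(d_n-2)=6\sum_{\Omega_n}xd_x-2T_n.
  \end{equation*}
  In this form it also holds for $n=1$ and $n=2$, where both sides vanish. For
  $n\ge3$ we apply $\nabla^2$, use Lemma~\ref{lem:differences} and divide by
  $n-2$:
  \begin{equation*}
    n(n-1)d_n-2(n-1)(n-3)d_{n-1}+(n-3)(n-4)d_{n-2}-12=6d_{n-2}-3+w_{n-2}.
  \end{equation*}
  As $(n-3)(n-4)-6=(n-1)(n-6)$, we arrive at
  \begin{equation*}
    (n-1)\bigl(nd_n-(2n-6)d_{n-1}+(n-6)d_{n-2}\bigr)=9+w_{n-2},
  \end{equation*}
  which is~\eqref{eq:recurrence}.
\end{proof}

\section{Solution of the Recurrence}
\label{sec:solution}

\begin{proposition}\label{pro:solution}
  For $n\ge6$ we have
  \begin{equation}\label{eq:solution}
    e_n=\frac{8}{5n}+\frac25w_n-\frac14\nabla w_n+\frac1{320}\nabla^5w_n.
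  \end{equation}
\end{proposition}

\begin{proof}
  Put $\calL f_n=n\nabla f_n+6f_{n-1}$. We have
  $(1+w_{n-2})/(n-1)=w_{n-1}+w_{n-2}$, both sides being $1/(n-1)$ for even $n$
  and $1/(n-2)$ for odd $n$. So~\eqref{eq:recurrence} reads
  \begin{equation}\label{eq:operator}
    \calL e_n=\frac8{n-1}+2w_{n-1}-\nabla w_{n-1}.
  \end{equation}
  Clearly $\calL(1/n)=5/(n-1)$. Since $nw_n=(1-(-1)^n)/2$, the left-hand side
  of the product rule~\eqref{eq:product} with $f=w$ is $-2^j(-1)^n$. Hence
  \begin{equation*}
    \calL\nabla^jw_n=(5-j)\nabla^jw_{n-1}-2^j(-1)^n\qquad\text{for $n>j\ge0$}.
  \end{equation*}
  Taking $j=0$, $1$ and $5$, we see that for $n\ge6$ the operator $\calL$ maps
  the right-hand side of~\eqref{eq:solution} to
  \begin{equation*}
    \frac8{n-1}+2w_{n-1}-\nabla w_{n-1}
    -\Bigl(\frac25-\frac24+\frac{32}{320}\Bigr)(-1)^n.
  \end{equation*}
  The parenthesis vanishes, so both sides of~\eqref{eq:solution}
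  satisfy~\eqref{eq:operator} for $n\ge6$. This recurrence determines
  $e_6,e_7,\dots$ without any initial value, because the coefficient of
  $e_{n-1}$ is zero at $n=6$.
\end{proof}

The proof also shows how to find~\eqref{eq:solution}. Its first three terms are
chosen to produce the three terms in~\eqref{eq:operator}, and the fourth
cancels the multiple of $(-1)^n$ that they leave behind.

\section{Main Result and its Asymptotic Expansion}
\label{sec:main}

\begin{theorem}\label{thm:cost}
  For $n\ge4$, the expected number of comparisons of ``Count'' is
  \begin{multline*}
    c_n=\frac95nH_n-\frac15n\Halt_n-\frac{89}{25}n+\frac{67}{40}H_n
    -\frac3{40}\Halt_n-\frac{83}{800}+\frac{(-1)^n}{10}\\
    -\frac{\even{n}}{320}\Bigl(\frac1{n-3}+\frac3{n-1}\Bigr)
    +\frac{\odd{n}}{320}\Bigl(\frac3{n-2}+\frac1n\Bigr).
  \end{multline*}
\end{theorem}

\begin{corollary}\label{cor:asy}
  As $n\to\infty$,
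  \begin{equation*}
    c_n=\frac95n\log n+An+\frac{67}{40}\log n+C+\frac{11}{16n}
    -\frac{67}{480n^2}+\frac{31-50\even{n}}{400n^3}+O\Bigl(\frac1{n^4}\Bigr)
  \end{equation*}
  with $A=\frac95\gamma+\frac15\log2-\frac{89}{25}$ and
  $C=\frac{67}{40}\gamma+\frac3{40}\log2+\frac{637}{800}$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:cost}]
  We have
  \begin{equation*}
    \nabla\bigl((n+1)H_n\bigr)=H_n+1
    \qquad\text{and}\qquad
    \nabla\Bigl((n+1)\Hodd_n+\frac{(-1)^n}{4}\Bigr)=\Hodd_n+\frac12,
  \end{equation*}
  so these two sequences have second differences $1/n$ and $w_n$. By
  Proposition~\ref{pro:solution},
  \begin{equation*}
    g_n=\frac85(n+1)H_n+\frac25\Bigl((n+1)\Hodd_n+\frac{(-1)^n}{4}\Bigr)
    -\frac14\Hodd_n+\frac1{320}\nabla^3w_n
  \end{equation*}
  satisfies $\nabla^2(c_n-g_n)=0$ for $n\ge6$. Thus $c_n-g_n$ is a linear
  function of $n$ for $n\ge4$, and two values determine it.

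  Starting from $e_2=1$, recurrence~\eqref{eq:recurrence} gives $e_3=\frac23$,
  $e_4=\frac5{12}$ and $e_5=\frac{23}{60}$, whence $c_4=\frac{19}4$ and
  $c_5=\frac{433}{60}$. Moreover $g_4=\frac{611}{32}$ and
  $g_5=\frac{60289}{2400}$. So $c_4-g_4=-\frac{11475}{800}$ and
  $c_5-g_5=-\frac{14323}{800}$, and we conclude that
  \begin{equation*}
    c_n=g_n-\frac{89}{25}n-\frac{83}{800}\qquad\text{for $n\ge4$}.
  \end{equation*}
  Writing $\Hodd_n=(H_n-\Halt_n)/2$ and
  $\nabla^3w_n=w_n-3w_{n-1}+3w_{n-2}-w_{n-3}$ turns this into the stated
  formula.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:asy}]
  Substitute
  \begin{align*}
    H_n&=\log n+\gamma+\frac1{2n}-\frac1{12n^2}+\frac1{120n^4}+O(n^{-5}),\\
    \Halt_n&=-\log2+(-1)^n\Bigl(\frac1{2n}-\frac1{4n^2}+\frac1{8n^4}\Bigr)
    +O(n^{-5})
  \end{align*}
  into Theorem~\ref{thm:cost}. The first expansion is
  classical~\cite[Chapter~9]{GKP}, and the second follows from it because
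  $\Halt_n=H_{\lfloor n/2\rfloor}-H_n$. The last two terms of the theorem
  contribute $-(-1)^n(4/n+6/n^2+12/n^3)/320+O(n^{-4})$.
\end{proof}

\part{Optimality}
\label{part:optimal}

It remains to compare $c_n$ with the cost of other algorithms, including other
implementations of ``Count''.

\section{Partitioning Strategies}
\label{sec:strategies}

\begin{definition}
  A \emph{partitioning strategy} selects two positions without looking at the
  input and compares the elements there, which become the pivots. It then
  compares other elements with pivots until the outcomes determine the class of
  every element, and it returns the classes as three lists. Each comparison, and
  the arrangement of the lists, may depend on the earlier outcomes and on random
  bits.

  A strategy \emph{follows ``Count''} if it classifies the elements one at a
  time, in any order and without superfluous comparisons, by the rule in
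  Section~\ref{sec:intro}.
\end{definition}

This covers the strategies of~\cite{ADHKP}. The implementation of ``Count''
given there, with pivots $a_1$ and $a_n$, follows ``Count'' in this sense, and
so does the one in Part~\ref{part:cost}. It is noted in~\cite{AD,ADHKP} that
nothing is gained by postponing comparisons or by choosing the order of the
elements. The proof below includes these cases.

\section{Optimality of ``Count''}
\label{sec:optimal}

\begin{theorem}\label{thm:optimal}
  Consider $n\ge2$ elements in random order. On average, every partitioning
  strategy makes at least
  \begin{equation*}
    \pi_n=\frac32n+\frac12\Hodd_n-\frac{19}8
    -\frac{3\odd{n}}{8n}-\frac{\even{n}}{8(n-1)}
  \end{equation*}
  comparisons, and every dual-pivot quicksort algorithm makes at least $c_n$.
  Both bounds hold with equality if the strategies used follow ``Count''.
\end{theorem}

\begin{proof}
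  Fix the random bits, and take the input to be a permutation of
  $\{1,\dots,n\}$. Let $b_1$, $b_2$ be the pivots in the order of their
  positions, and let $b_3,\dots,b_n$ be the other elements in the order in which
  they are first compared. The position of $b_k$ and the pivot that it meets
  first are determined by the relative order of $b_1,\dots,b_{k-1}$. Hence the
  input can be recovered from $(b_1,\dots,b_n)$. The map between the two is thus
  a bijection of permutations, and $(b_1,\dots,b_n)$ is in random order. By
  Lemma~\ref{lem:gaps}, the expected partitioning cost is at least
  \begin{equation}\label{eq:partitioning}
    1+\sum_{k=3}^n\Bigl(2-\frac{2T_k}{k(k-1)(k-2)}\Bigr),
  \end{equation}
  with equality for a strategy that follows ``Count''.

  To evaluate~\eqref{eq:partitioning}, note that
  $8T_k=2k(k-1)(k-2)-(k-1)^2+\even{k}$: both sides vanish for $k=1$ and $k=2$,
  and their second differences agree by Lemma~\ref{lem:differences}. So the
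  summand is $\frac32+\frac1{4(k-1)}$ for even $k$ and
  $\frac32+\frac{k-1}{4k(k-2)}$ for odd $k$. In both cases it equals
  $\frac32+\frac18(w_k+2w_{k-1}+w_{k-2})$, and~\eqref{eq:partitioning} becomes
  \begin{equation*}
    1+\frac32(n-2)+\frac18\bigl(\Hodd_n+2\Hodd_{n-1}+\Hodd_{n-2}-3\bigr)=\pi_n.
  \end{equation*}

  For the sorting cost we use induction on $n$, lists of length $0$ and $1$
  being free. Fix the two pivot values and the class of the element in every
  other position. This determines the whole partitioning step and says nothing
  about the order within the classes. The three returned lists are therefore
  independent and in random order (a standard observation, see~\cite{Hennequin}).
  Their lengths $S$, $M$, $L$ are given by the ranks of the pivots, whose
  distribution is the same for all strategies. By induction, the expected
  sorting cost is at least
  \begin{equation*}
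    \pi_n+\mathbb{E}(c_S+c_M+c_L),
  \end{equation*}
  with equality if all calls follow ``Count''. The equality case includes the
  algorithm of Part~\ref{part:cost}, so this quantity is $c_n$.
\end{proof}

\section{Future Work}
\label{sec:future}

Equation~\eqref{eq:last} has a counterpart for any number of pivots, in which
$2-\max(x,z)/n$ is replaced by the cost of an optimal search tree on the pivots,
weighted by the proportions of gaps. We have not examined whether it leads to
the finer expansions conjectured in~\cite{HIKLN} for five or more pivots.

\end{document}
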